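# Graph connectivity in sparse subspace clustering: Guarantees for random data in high and fixed dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse subspace clustering (SSC) writes each data point as a minimum $\ell_1$-norm combination of the other points, and clusters the graph formed by the non-zero coefficients. Existing theory gives conditions under which no edge joins two different subspaces. Correct clustering also requires the points within each subspace to be connected, and this can fail in every dimension $d\ge4$. We study this graph connectivity problem in the standard random model, where $N$ points are drawn uniformly from the unit sphere of a $d$-dimensional subspace. Our first result shows that for $2d\le N\le\exp(\sqrt d/20)$, the graph is connected with probability tending to one as $d\to\infty$, and that its spectral gap is bounded below by a universal constant. For $N$ as large as $\exp(c_0d)$, one component contains all but a vanishing fraction of the points. Our second result shows that for every fixed $d\ge2$, the graph is connected with probability tending to one as $N\to\infty$, although its average degree stays bounded. These results yield exact clustering guarantees for SSC with no post-processing. The main tool is a primal-dual witness, which we use to force edges into the graph.

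## 1 Introduction

Many high-dimensional data sets lie near a union of low-dimensional subspaces, with one subspace for each class. Subspace clustering is the task of recovering the classes from the unlabeled points. Two standard instances are the following [4]:

- In motion segmentation, the trajectories of features on one rigid object span a subspace of dimension at most four. Separating the objects amounts to separating these subspaces.
- In face clustering, images of one person under varying illumination lie close to a subspace of dimension about nine. Here each subspace corresponds to a person.

Sparse subspace clustering, due to Elhamifar and Vidal [4], is among the most widely used methods for this task. It regresses each point on all the others by $\ell_1$-minimization, and joins it to the points that receive non-zero coefficients. The components of the resulting graph equal the classes exactly when no edge joins two classes and each class is connected.

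The first requirement is well understood. It holds for independent subspaces [4]. Soltanolkotabi and Candès [12] established it for random points on subspaces that may intersect, and later work allowed for noise [13, 17]. The second requirement is known as the *graph connectivity problem*. Nasihatkon and Hartley [9] proved connectivity for generic points in dimensions two and three, and gave generic counterexamples in higher dimensions.

Subsequent guarantees have gone around this obstacle. Soltanolkotabi et al. [13] bound the number of correct neighbors of each point from below, which does not imply connectivity. Other authors add a penalty that makes the graph denser [18, 19], or append a step that merges components by comparing their spans [16]. Heckel and Bölcskei [5] prove connectivity for a different algorithm, which thresholds correlations. To our knowledge, connectivity of the SSC graph itself has not been proved in the random model of [12] for any $d\ge4$, outside the trivial range $N\le 2d+1$. This leaves two questions:

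(a) When the dimension is large, is the graph connected, and does it have a spectral gap?

(b) When the dimension is fixed, does adding more points eventually connect the graph?

We answer both in the affirmative, the first for $N\le\exp(\sqrt d/20)$. The answer to (b) may be unexpected. Each point selects exactly $d$ neighbors, whatever the value of $N$, whereas a planar nearest-neighbor graph needs of order $\log N$ neighbors per point to be connected [1]. We do not prove exact connectivity in the intermediate range where $d\to\infty$ and $N>\exp(\sqrt d/20)$.

Our starting point is the primal-dual witness method of Wainwright [15], in the two-sided form used by Negahban and Wainwright [10] for block-regularized regression. One solves the problem with some columns withheld. The withheld columns are independent of the resulting dual vector, and they stay out of the solution *if and only if* they satisfy its constraints. In [10], this principle reduces a sharp threshold to computing the norm of the dual vector. Existing analyses of SSC use the "if" direction to exclude false edges. We use the "only if" direction to produce true edges, which requires the direction of the dual vector as well as its norm. In high dimension, we show that each point selects most of the points strongly correlated with it. In fixed dimension, we combine dual feasibility with a convexity argument to show that all components meet one small region.

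Section 2 describes the model, and Section 3 states the results. Section 4 sets up the witness construction, which is applied in Sections 5 and 6. Two technical proofs and some standard inequalities are placed in the appendices.

**Notational conventions.** We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|\xi\|_{L^q}=(\mathbb E|\xi|^q)^{1/q}$ for a random variable $\xi$. For a unit vector $e$ and a uniform point $y$ on the sphere $S^{d-1}$, we set
$$\mu(s):=\mathbb P[\,|\langle y,e\rangle|>s\,].$$
The symbols $c,C$ denote positive constants that may change between lines. They are universal, except in Section 6, where they may depend on $d$.

## 2 Problem set-up

### 2.1 Sparse subspace clustering

Given unit vectors $x_1,\dots,x_N$, SSC solves for each $i$ the program
$$\min_{c}\ \|c\|_1\quad\text{subject to}\quad x_i=\sum_{j\ne i}c_jx_j. \tag{1}$$
Let $c_i=(c_{ij})_{j\neq i}$ denote the solution, and let $A_i$ be its support. The *SSC graph* joins $i$ and $j$ when $j\in A_i$ or $i\in A_j$. We give it the weights
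$$W_{ij}:=\frac{|c_{ij}|}{\|c_i\|_1}+\frac{|c_{ji}|}{\|c_j\|_1}.$$
Let $\mathrm{gap}(W)$ be the second smallest eigenvalue of the Laplacian $\mathrm{diag}(W\mathbf 1)-W$. The graph is connected if and only if $\mathrm{gap}(W)>0$.

### 2.2 The random model

In the semi-random model of [12], the subspaces are fixed and the points are drawn independently and uniformly from their unit spheres. When there are no edges between classes, the graph on each class is the one obtained by running SSC on that class alone. It therefore suffices to study
$$x_1,\dots,x_N\ \text{ i.i.d. uniform on } S^{d-1},\qquad N\ge d+1,\quad d\ge2. \tag{2}$$
Almost surely, each program (1) has a unique solution and $|A_i|=d$ (see Section 4.1). Every component thus has at least $d+1$ vertices, so the graph is connected whenever $N\le2d+1$.

## 3 Main results and their consequences

### 3.1 Connectivity in high dimension

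**Theorem 1 (High-dimensional scaling).** *There are universal constants $c_0,c_1,d_0>0$ with the following property. Consider the model (2) with $d\ge d_0$ and $2d\le N\le e^{c_0d}$. With probability at least $1-10e^{-\sqrt d/20}$:*

*(a) One component of the SSC graph contains all but at most $13Ne^{-\sqrt d/20}$ vertices.*

*(b) If $N\le e^{\sqrt d/20}$, then the graph is connected, and $\mathrm{gap}(W)\ge c_1$.*

The Laplacian has trace $2N$, so $\mathrm{gap}(W)\le 2N/(N-1)$ always. The gap in part (b) therefore has the best possible order. Part (b) covers the proportional regime $N=\rho d$ with $\rho\ge 2$, as well as all polynomial sample sizes.

### 3.2 Connectivity in fixed dimension

**Theorem 2 (Classical scaling).** *Fix any $d\ge2$. Under the model (2), the SSC graph is connected with probability tending to one as $N\to\infty$.*

Thus, in every fixed dimension, the disconnected configurations of [9] become atypical in large samples.

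### 3.3 Consequences for clustering

Consider $L$ subspaces of dimension $d$, with $N$ uniform points on each, and put $n=LN$. Let $\kappa$ be the largest cosine of a principal angle between two distinct subspaces. We say that SSC is *exact* if the components of its graph are the $L$ classes.

**Corollary 1.** *(a) If the subspaces are linearly independent, and $d\ge 2$ and $L$ are fixed, then SSC is exact with probability tending to one as $N\to\infty$.*

*(b) There is a universal $c_2>0$ such that the following holds for all large $d$. Suppose that $N\ge2d$ and $n\le e^{\sqrt d/40}$, and that either the subspaces are independent or*
$$\kappa^2\le c_2\,\frac{\log(N/d)}{\log n}.$$
*Then SSC is exact with probability at least $1-13/n$.*

The conditions in Corollary 1 serve only to exclude false edges, and are of a familiar type. Any other condition with this effect, such as those in [12], can be combined with Theorems 1 and 2 in the same way.

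## 4 Proofs

Both theorems rest on the structure of a single $\ell_1$ program. Throughout this section, the target $x$ and the dictionary $y_1,\dots,y_M$, with $M\ge d$, are i.i.d. uniform on $S^{d-1}$.

### 4.1 Structure of the dual solution

The program $\min\{\|c\|_1: x=\sum_jc_jy_j\}$ has the dual
$$\max_\nu\ \langle x,\nu\rangle\quad\text{subject to}\quad|\langle y_j,\nu\rangle|\le1\ \text{ for all } j. \tag{3}$$
Almost surely, any $d$ of the vectors $x,y_1,\dots,y_M$ are linearly independent, and no $\nu$ makes more than $d$ constraints tight. Every primal solution then has at least $d$ non-zero entries. By complementary slackness, its support lies in the tight set of every dual solution. Hence both solutions are unique, and the support has exactly $d$ elements.

Let $a_1,\dots,a_d\in\{\pm y_j\}$ be the selected points, with signs chosen to make their coefficients positive. Let $\lambda_1,\dots,\lambda_d$ be these coefficients, normalized to sum to one. Write $\nu=e/h$ with $\|e\|=1$. Since $\langle a_j,e\rangle=h$ for all $j$, we have $0<h<1$ and
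$$a_j=he+\sqrt{1-h^2}\,u_j$$
for unit vectors $u_j\perp e$. Define
$$w:=\sum_j\lambda_ju_j,\qquad z:=\sum_j\lambda_ja_j=he+\sqrt{1-h^2}\,w.$$
Then $x=z/\|z\|$, so the angle $\psi$ between $x$ and $\nu$ satisfies
$$\frac h{\cos\psi}=\|z\|\le\sqrt{h^2+\|w\|^2},\qquad\tan\psi\le\frac{\|w\|}h. \tag{4}$$
Dual feasibility also has a geometric meaning, which we call the *empty cap property*. The open cap $\{y:\langle y,e\rangle>h\}$ contains $x$, has the $a_j$ on its boundary, and contains none of the points $\pm y_j$.

### 4.2 Primal-dual construction

Given $B\subseteq\{1,\dots,M\}$ with $|B|\le M-d$, the witness construction has two steps.

> **(A)** Delete the points indexed by $B$, solve the reduced program, and let $\nu^B$ be its dual solution.
>
> **(B)** Check whether $|\langle y_j,\nu^B\rangle|\le1$ for every $j\in B$.

The following is the analogue of [10, Lemma 2].

**Lemma 1.** *Almost surely, the support of the full solution avoids $B$ if and only if step (B) succeeds. Moreover, $(x,\nu^B)$ is independent of $(y_j)_{j\in B}$.*

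*Proof.* If step (B) succeeds, then the reduced primal-dual pair is feasible for the full program and has no duality gap, so it is the full solution. Conversely, suppose that the full support avoids $B$. Then the full pair solves the reduced program, and uniqueness gives $\nu^B=\nu$, which is feasible. Independence holds by construction. ∎

## 5 Proof of Theorem 1

In this section, $d$ is assumed to exceed a sufficiently large universal constant.

### 5.1 Length and direction of the dual vector

We first determine the length $1/h$ of the dual vector. The distributional identity below is a case of a result of Campi and Garatti [3], and we include its short proof.

**Lemma 2.** *The variable $\mu(h)$ has the law of the $d$-th smallest of $M$ independent uniform variables on $[0,1]$. If $3d/2\le M\le e^{d/40}$, then with probability at least $1-2e^{-d/40}$,*
$$\frac d{2M}\le\mu(h)\le\frac{5d}{4M}\qquad\text{and}\qquad\frac1{6\sqrt d}\le h\le\frac14. \tag{5}$$

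*Proof.* Add $l$ fresh points to the dictionary. By Lemma 1, the new support avoids them with probability $\mathbb E(1-\mu(h))^l$. By exchangeability, this probability equals $\binom Md/\binom{M+l}d$. The order statistic has the same moments: $l$ fresh uniform variables all exceed it exactly when the $d$ smallest of the $M+l$ variables are among the first $M$. Moments determine a law on $[0,1]$, which proves the first claim.

Binomial Chernoff bounds now give the estimates on $\mu(h)$. These imply $1/M\le\mu(h)\le5/6$, and the estimates on $h$ follow from Lemma 8(a) in Appendix C. ∎

By (4), the direction of the dual vector is controlled by $\|w\|$. The next lemma is proved in Appendix A.

**Lemma 3.** *(a) There is a universal constant $K$ such that $\mathbb P[\|w\|^2>K/d\mid h]\le e^{-\sqrt d/2}$.*

*(b) For every $\gamma\in(0,1/2)$ there is an $\eta>0$ such that, on the event $h\ge1/(6\sqrt d)$,*
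$$\mathbb P\big[\text{at least }\gamma d\text{ of the }\lambda_j\text{ are below }\eta/d\ \big|\ h\big]\le e^{-d}.$$

### 5.2 Establishing dual infeasibility

We now show that a point strongly correlated with the target is likely to violate the dual constraint.

**Lemma 4.** *There is a universal $\varepsilon\in(0,1)$ with the following property. Let $3d/2\le M\le N\le e^{d/40}$, and define $t$ by $\mu(t)=\varepsilon d/N$. For a fresh uniform point $y$, set*
$$\delta:=\mathbb P_y\big[\,|\langle y,\nu\rangle|\le1\ \big|\ |\langle y,x\rangle|>t\,\big].$$
*Then $\mathbb P[\delta>1/64]\le e^{-\sqrt d/3}$.*

*Proof.* By Lemmas 2 and 3(a), it suffices to bound $\delta$ when (5) holds and $\|w\|^2\le K/d$. Define
$$K':=K/2+9\sqrt K,\qquad h':=h+\frac{K'}{dh}.$$
For large $d$ we have $h'\le1/2$. By Lemma 8(b) and the bound $\sqrt d\,h\ge1/6$,
$$\log\frac{\mu(h)}{\mu(h')}\le e^4\,\frac{K'}{dh}\big(dh'+\sqrt d\big)\le e^4K'(7+36K')=:K''.$$
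Take $\varepsilon:=e^{-K''}/3$. Then $\mu(h')\ge e^{-K''}d/(2N)>\mu(t)$, and hence $t>h'$.

By symmetry, we may condition on $s:=\langle y,x\rangle>t$. We can write
$$\langle y,e\rangle=s\cos\psi+\sqrt{1-s^2}\,\xi\sin\psi,$$
where $\xi$ is independent of $s$ and is distributed as a coordinate of a uniform point on $S^{d-2}$. If $|\xi|\le9/\sqrt d$, then (4) gives
$$\frac{\langle y,e\rangle}{\cos\psi}\ \ge\ t-\frac{9\sqrt K}{dh}\ >\ h+\frac K{2dh}\ \ge\ \frac h{\cos\psi},$$
so that $\langle y,\nu\rangle>1$. Chebyshev's inequality therefore yields $\delta\le d/(81(d-1))\le1/64$. ∎

Return to the model (2), with $2d\le N\le e^{d/40}$. Set
$$k:=\varepsilon d,\qquad p:=k/N=\mu(t).$$
Let $G$ be the *correlation graph*, which joins $i\ne j$ when $|\langle x_i,x_j\rangle|>t$. Let $F_i$ count the neighbors of $i$ in $G$ that do not belong to $A_i$. We call $i$ *bad* if $F_i\ge k/4$.

To bound the probability of this event, we withhold $m:=\lfloor\sqrt d/20\rfloor$ points at once. Fix a set $B$ of $m$ indices other than $i$. The remaining dictionary has size $M=N-1-m\ge3d/2$. By Lemma 1, the probability that all indices in $B$ are counted by $F_i$ equals $\mathbb E(p\delta)^m$, where $\delta$ is computed from $\nu^B$. Summing over ordered choices of $B$ and applying Lemma 4, we obtain
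$$\mathbb E\big[F_i(F_i-1)\cdots(F_i-m+1)\big]\le k^m\big(64^{-m}+e^{-\sqrt d/3}\big).$$
Since $m\le k/8$, the product on the left is at least $(k/8)^m$ when $i$ is bad. Therefore
$$\mathbb P[i\text{ is bad}]\le8^m\big(64^{-m}+e^{-\sqrt d/3}\big)\le9e^{-\sqrt d/10}.$$
By Markov's inequality, the number $b$ of bad vertices satisfies
$$b<Ne^{-\sqrt d/20}\quad\text{with probability at least }1-9e^{-\sqrt d/20}. \tag{6}$$

### 5.3 Establishing connectivity and the spectral gap

The graph $G$ is an expander, so it tolerates the deletion of a fixed fraction of the edges at each vertex. This frees us from analyzing the dependence among the sets $A_i$. Let $A_G$ be the adjacency matrix of $G$, and put
$$Z:=A_G-p(\mathbf 1\mathbf 1^T-I).$$

**Lemma 5.** *There is a universal $c_0\in(0,1/40]$ such that, for $2d\le N\le e^{c_0d}$, with probability at least $1-2e^{-\sqrt d}$ every degree in $G$ is at least $0.9k$ and $\|Z\|\le0.1k$.*

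Expansion of spherical geometric graphs has been studied in depth, for example by Liu et al. [6]. Appendix B proves the version needed here. We now work on the events of (6) and Lemma 5.

*Part (a).* Let $T$ be a union of SSC components with $|T|\le N/2$. Each vertex $i\in T$ that is not bad has at least $0.65k$ of its $G$-neighbors in $A_i\subseteq T$. Hence
$$0.65k\,(|T|-b)\le\mathbf 1_T^TA_G\mathbf 1_T\le p|T|^2+0.1k|T|\le0.6k|T|,$$
which gives $|T|\le13b$. If no component had more than $N/2$ vertices, then some union of components would have size in $[N/4,N/2]$. This is impossible, since $13b<N/4$. Taking $T$ to be the complement of the largest component proves (a).

*Part (b).* When $N\le e^{\sqrt d/20}$, the bound (6) says that no vertex is bad. Apply Lemmas 2 and 3(b) to each program (1), with $\gamma=\varepsilon/20$. Outside an event of probability $3Ne^{-d/40}$, every $i$ has at most $k/20$ indices $j\in A_i$ with $|c_{ij}|/\|c_i\|_1<\eta/d$.

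Let $H$ consist of the edges $\{i,j\}$ of $G$ with $W_{ij}<\eta/d$. Its maximum degree is at most $k/4+k/20=0.3k$, so its Laplacian $L_H$ has norm at most $0.6k$. For a unit vector $\theta\perp\mathbf 1$, the Laplacian of $G$ satisfies
$$\theta^TL_G\theta\ge0.9k-\theta^TZ\theta+p\ge0.8k.$$
It follows that
$$\sum_{i<j}W_{ij}(\theta_i-\theta_j)^2\ge\frac\eta d\,\theta^T(L_G-L_H)\theta\ge\frac{\eta\varepsilon}5=:c_1.$$
For large $d$, the exceptional probabilities sum to at most $10e^{-\sqrt d/20}$. ∎

### 5.4 Proof of Corollary 1

Suppose first that the subspaces are independent. In any representation of $x_i$, the terms from the other subspaces sum to zero, and deleting them lowers the $\ell_1$-norm. There are thus no false edges, and Theorems 1 and 2 apply to each class.

Now assume the bound on $\kappa$. For each $i$, let $\nu_i$ be the dual solution computed within the subspace of $x_i$, and put $h_i=1/\|\nu_i\|$. With probability at least $1-1/n$, the bounds (5) hold for all $i$, with $M=N-1$. Integrating Lemma 8(b) gives $\log(1/\mu(h_i))\le Cdh_i^2$, and hence $dh_i^2\ge c\log(N/d)$.

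A point $y$ from another class is independent of $\nu_i$, and the projection of $\nu_i$ onto its subspace has norm at most $\kappa/h_i$. By Lemma 8(a), if $c_2$ is small enough,
$$\mathbb P_y[\,|\langle y,\nu_i\rangle|\ge1\,]\le2\exp\big(-dh_i^2/(2\kappa^2)\big)\le2n^{-3}.$$
Outside a further event of probability $2/n$, every such constraint therefore holds strictly. Each $\nu_i$ is then optimal for the full dual, and complementary slackness excludes false edges. Finally, by Theorem 1(b), all classes are connected outside an event of probability $10Le^{-\sqrt d/20}\le10/n$. ∎

## 6 Proof of Theorem 2

In this section $d$ is fixed, and $r:=N^{-1/(d-1)}$ is the typical spacing between points. We work with the signed sample $\{\pm x_i\}$. Each signed point is a positive combination of $d$ signed *neighbors*, which belong to its component. For a center $v\in S^{d-1}$, let $D(y)$ be the geodesic distance from $y$ to $\{v,-v\}$.

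The proof has three steps. We describe a local pattern whose points are all connected. We then show that, when the pattern occurs, every component is likely to meet it. Finally, we show that the pattern occurs somewhere. The use of a prescribed local configuration follows finite-energy arguments in percolation, such as [2].

### 6.1 A connected local pattern

Let $\Lambda$ be the set of points in $\mathbb Z^{d-1}$ with at most one odd coordinate. It consists of the vertices and edge midpoints of the grid $2\mathbb Z^{d-1}$. Fix $R\ge2$ and $\rho\in(0,1/4)$, and let
$$Q_v:=\{y:D(y)<4Rr\}.$$
For each site $\zeta\in\Lambda$ with $\|\zeta\|\le4R-1$, its *cell* is the cap of radius $\rho r$ around the image of $r\zeta$ under the exponential map at $v$, together with the antipodal cap. Let $\Gamma_v$ be the event that each cell contains exactly one $x_i$, and that no other $x_i$ lies in $Q_v$.

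**Lemma 6.** *There is a choice of $\rho$, depending only on $d$, such that for each $R$ and all large $N$, on $\Gamma_v$ all sample points with $D\le Rr$ lie in one component.*

*Proof.* Let $x$ be the point near a site $\zeta$ with $\|\zeta\|\le2R$ and an odd coordinate, say the first. We claim that $x$ selects the two points near $\zeta\pm e_1$, where $e_1,\dots,e_{d-1}$ are the coordinate vectors. This suffices, since every site with $\|\zeta\|\le 2R$ is joined to the origin by unit steps in $\Lambda$ of decreasing norm, and each such step has a midpoint site at one end.

Let $a_j$ range over the signed points other than $\pm x$, and put $b_j:=(a_j-x)/r$. For $N$ large, the point near a site $\zeta'$ with $\|\zeta'-\zeta\|\le3$ has $b_j=\zeta'-\zeta+O(\rho)$, after identifying tangent spaces. All remaining points have $\|b_j\|\ge2$. In particular, the two points near $\zeta\pm e_1$ have $\|b_\pm\|^2=1+O(\rho)$, and all the others have $\|b_j\|^2\ge3/2$.

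If $c_j\ge0$ and $\sum_jc_ja_j=x$, then taking the inner product with $x$ gives
$$\sum_jc_j=1+\frac{r^2}2\sum_jc_j\|b_j\|^2. \tag{7}$$
The program (1) therefore minimizes the cost $\sum_jc_j\|b_j\|^2$.

We next construct a feasible solution of cost $1+O(\rho)$. Let $P$ be the projection onto $x^\perp$, and put weight $1/2$ on each of the points near $\zeta\pm e_1$. The error $\sum_jc_jPb_j$ is $O(\rho)$. It can be cancelled by placing a total weight $O(\rho)$ on the points near the sites $\zeta\pm2e_l$, for $1\le l\le d-1$. Rescaling by $1+O(r^2)$ then gives a feasible solution.

By (7), the optimum has $\sum_jc_j=1+o(1)$, and thus $\sum_jc_j(\|b_j\|^2-1)\le O(\rho)$. The two distinguished points contribute $O(\rho)$ to this sum, and every other point has $\|b_j\|^2-1\ge\|b_j\|^2/3$. Hence the other points contribute only $O(\rho)$ to each of $\sum_jc_j$ and $\sum_jc_j\|b_j\|$. The constraint $\sum_jc_jPb_j=0$ now forces $c_\pm=1/2+O(\rho)$. Both are positive when $\rho$ is small. ∎

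We fix this value of $\rho$ from now on.

### 6.2 Every component meets the pattern

**Lemma 7.** *There are numbers $\varepsilon_R\to0$ as $R\to\infty$ with the following property. For each large $R$ and all large $N$, conditionally on $\Gamma_v$, with probability at least $1-\varepsilon_R$ every component contains a point with $D\le Rr$.*

*Proof.* Condition on $\Gamma_v$ and on the labels of the points in the cells. The points are then independent: one is uniform in each cell, and the rest are uniform outside $Q_v$. The sum of their densities with respect to the uniform law is at most $CN$. Define
$$J:=2d,\qquad\ell(D):=r\,(D/r)^{1/(2d)}.$$
We introduce two likely events, and then argue deterministically.

*No large holes.* Let $\mathcal E_1$ be the event that, for every $y$ with $D(y)\ge Rr/2$, the open cap of radius $\ell(D(y))/8$ around $y$ contains a signed point.

Consider the shell $Sr\le D\le2Sr$, where $S=2^{s-1}R$ and $s\ge0$ is an integer. It has an $r$-net of size at most $CS^{d-1}$. If $\mathcal E_1$ fails in this shell, then the cap of radius $S^{1/(2d)}r/16$ around some net point is empty. That cap contains a cap of one quarter its radius which lies either in $\{D<(4R-2)r\}$ or outside $Q_v$. In the first case, for large $R$, it contains one of the two caps of a cell, and so cannot be empty. In the second case, it is empty with probability at most $\exp(-cS^{(d-1)/(2d)})$. Summing over the net points and shells shows that $\mathbb P[\mathcal E_1^c]\to0$ as $R\to\infty$, uniformly for large $N$.

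*No crowded slabs.* Let $x$ satisfy $\langle x,v\rangle\ge0$ and $D:=D(x)>0$. Write $v=x\cos D+\tau\sin D$, where $\tau\perp x$ is a unit vector. With $\ell=\ell(D)$, define the slab
$$\Sigma(x):=\big\{y:\ \mathrm{dist}(y,x)\le J\ell,\ \ |\langle y,\tau\rangle|\le4J^2\ell^2/D\big\}.$$
Its measure is at most $C\ell^d/D=CN^{-1}(D/r)^{-1/2}$.

Let $\mathcal E_2$ be the event that there is no signed point $x$ of this kind with $D(x)>Rr$ whose slab contains $J$ other signed points. By independence and the density bound, a first moment calculation gives
$$\mathbb P[\mathcal E_2^c]\le C\int_R^\infty s^{d-2}\,s^{-J/2}\,ds=\frac CR.$$

*The deterministic step.* Suppose that $\mathcal E_1$ and $\mathcal E_2$ hold. Fix a component, and let $x$ be its signed point closest to $v$. Assume for contradiction that $D:=D(x)>Rr$, and put $\ell=\ell(D)$. For $R$ and $N$ large, we have $(J+1)\ell\le\min\{D/2,1\}$.

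We first show that a signed point $y$ within distance $J\ell$ of $x$ has all its neighbors within distance $\ell$ of $y$. If not, the empty cap property gives an open cap of radius greater than $\ell/2$ whose only signed point is $y$. Inside it lies a cap of radius $\ell/2$ whose closure contains $y$. This in turn contains two disjoint open caps of radius $\ell/4$, one of which is empty. The center $y'$ of the empty one is within distance $\ell$ of $y$. Thus $D/2\le D(y')\le3D/2$ and $\ell(D(y'))/8\le\ell/4$, contradicting $\mathcal E_1$.

Now use the chart $\tilde y:=y/\langle y,x\rangle-x$ on the open hemisphere around $x$. It turns positive combinations into convex combinations. The function
$$\Phi(y):=\langle\tilde y,\tau\rangle+\|\tilde y\|^2/D$$
is strictly convex in $\tilde y$, and $\Phi(x)=0$. Every signed point within distance $(J-1)\ell$ of $x$ therefore has a neighbor with a strictly larger value of $\Phi$. Starting from $x$, we obtain $J$ distinct signed points $y$ in the same component, each within distance $J\ell$ of $x$ and with $\Phi(y)>0$. These points satisfy
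$$\langle\tilde y,\tau\rangle>-\|\tilde y\|^2/D.$$

On the other hand, the choice of $x$ gives $\langle y,v\rangle\le\cos D$, which is equivalent to
$$\cos D+\langle\tilde y,\tau\rangle\sin D\le\cos D\,\sqrt{1+\|\tilde y\|^2}.$$
Since $\cot D\le1/D$, this yields $\langle\tilde y,\tau\rangle\le\|\tilde y\|^2/(2D)$. Combining the two bounds with $\|\tilde y\|\le\tan(J\ell)\le2J\ell$, we find
$$|\langle y,\tau\rangle|\le|\langle\tilde y,\tau\rangle|\le4J^2\ell^2/D.$$
All $J$ points thus lie in $\Sigma(x)$, contradicting $\mathcal E_2$. ∎

### 6.3 Completing the proof

Fix a large $R$. Let $n_0$ be the number of cells, $\alpha$ the measure of one cell, and $\beta$ the measure of $Q_v$. Then
$$\mathbb P[\Gamma_v]=N(N-1)\cdots(N-n_0+1)\,\alpha^{n_0}(1-\beta)^{N-n_0}.$$
Both $N\alpha$ and $N\beta$ have positive limits, so $\mathbb P[\Gamma_v]\to\pi_R$ for some $\pi_R>0$. The analogous formula for fixed centers $v\ne\pm v'$ gives $\mathbb P[\Gamma_v\cap\Gamma_{v'}]\to\pi_R^2$.

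Fix $n_1$ centers, no two equal or antipodal, and let $Y$ count those at which $\Gamma_v$ occurs. Let $\mathcal D$ be the event that the graph is disconnected. Lemmas 6 and 7 give $\mathbb E[Y\mathbf 1_{\mathcal D}]\le\varepsilon_R\,\mathbb EY$ for large $N$. By Chebyshev's and Markov's inequalities,
$$\mathbb P[\mathcal D]\le\mathbb P\big[Y\le\tfrac12\mathbb EY\big]+\frac{2\,\mathbb E[Y\mathbf 1_{\mathcal D}]}{\mathbb EY}\le\frac4{n_1\pi_R}+2\varepsilon_R+o(1).$$
Letting $N\to\infty$, then $n_1\to\infty$, and finally $R\to\infty$ proves the theorem. ∎

## 7 Discussion

We have shown that SSC connects random points within a subspace under both high-dimensional and classical scaling. In these regimes the counterexamples of [9] are atypical, and exact clustering requires neither an extra penalty nor a merging step. The mechanisms differ. In high dimension, the SSC graph contains most of a correlation graph, which is an expander. In fixed dimension, each point lies in the convex cone of its neighbors, which prevents the isolated clusters found in nearest-neighbor graphs.

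The analysis has three limitations. First, exact connectivity remains open when $d\to\infty$ and $N>e^{\sqrt d/20}$, although Theorem 1(a) gives an almost spanning component for $N\le e^{c_0d}$. Our argument loses control there because of the tail in Lemma 3(a), which reflects unusually large coefficients $\lambda_j$. We conjecture that the graph is connected with probability tending to one as $N\to\infty$, uniformly in $2\le d<N$. Second, the constants are far from practical, and Theorem 2 comes without a rate. Third, we have treated only noiseless data. The witness construction also applies to the Lasso version of SSC, but an analogue of Lemma 3 would be needed there.

## Appendix A: Proof of Lemma 3

Let $\Delta(u)$ be the $(d-1)$-dimensional volume of the simplex with vertices $u_1,\dots,u_d$. We use the spherical Blaschke–Petkantschin formula of Miles [7], in the following form. Let $a_1,\dots,a_d$ be i.i.d. uniform on $S^{d-1}$, and condition on their affine hull $\{y:\langle y,e\rangle=h\}$. Then $u=(u_1,\dots,u_d)$ has density proportional to $\Delta(u)$, relative to independent uniform points on the unit sphere of $e^\perp$.

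A prescribed signed $d$-tuple is the optimal support exactly when $x$ lies in its cone and the other $M-d$ points satisfy its dual constraint. Given the tuple, the second event has probability $(1-\mu(h))^{M-d}$, which depends only on $h$.

For the first event, parametrize the cone by $x=z/\|z\|$, with $z$ in the simplex spanned by the $a_j$. The surface element is $h\|z\|^{-d}\,dz$. Moreover, $dz$ equals $(1-h^2)^{(d-1)/2}\Delta(u)$ times the uniform law of $\lambda$ on the probability simplex.

Define a reference law $\mathbb P_0$ under which $u$ and $\lambda$ are independent, $u$ has density proportional to $\Delta(u)^2$, and $\lambda$ is uniform. List the selected points in random order. The preceding calculation shows that, given $(e,h)$, the pair $(u,\lambda)$ has density $\Theta/\mathbb E_0\Theta$ relative to $\mathbb P_0$, where
$$\Theta:=\Big(1+\frac{(1-h^2)\|w\|^2}{h^2}\Big)^{-d/2}. \tag{8}$$

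*Part (a).* The function $\Theta$ is decreasing in $\|w\|$, so it is negatively correlated with the indicator of $\{\|w\|^2>K/d\}$. It therefore suffices to bound the probability of this event under $\mathbb P_0$.

We first remove the weight $\Delta^2$. The volume $\Delta(u)$ is proportional to $|\det V|$, where $V$ has columns $(u_j,d^{-1/2})\in\mathbb R^d$. Hadamard's inequality gives $(\det V)^2\le(1+1/d)^d\le\exp(1)$. For independent uniform $u_j$, the columns are i.i.d. with second moment matrix $\mathrm{diag}(I_{d-1}/(d-1),1/d)$, so
$$\mathbb E(\det V)^2=\frac{d!}{d\,(d-1)^{d-1}}\ge\exp(-d).$$
The density of $u$ under $\mathbb P_0$ is thus at most $\exp(d+1)$.

For fixed $\lambda$ and independent uniform $u_j$, the vector $w$ is sub-Gaussian with variance parameter $\|\lambda\|^2/(d-1)$. A $1/2$-net of the sphere in $e^\perp$ has at most $5^{d-1}$ points, so
$$\mathbb P_0\big[\|w\|>6\|\lambda\|\big]\le e^{d+1}\,\big(5e^{-9/2}\big)^{d-1}\le e^{-d}.$$

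Next write $\lambda_j=E_j/\sum_lE_l$, with i.i.d. standard exponential variables $E_j$. We have $\sum_lE_l\ge d/2$ and $\max_jE_j\le\sqrt d$, outside an event of probability $e^{-d/6}+de^{-\sqrt d}$. With $\theta=1/(2\sqrt d)$,
$$\mathbb E\exp\big(\theta E_1^2\mathbf 1\{E_1\le\sqrt d\}\big)\le1+\theta\,\mathbb E\big[E_1^2e^{E_1/2}\big]=1+16\theta.$$
Hence the sum of the truncated squares exceeds $18d$ with probability at most $e^{-2\theta d}=e^{-\sqrt d}$. Outside these events, $\|\lambda\|^2\le72/d$. Part (a) follows with $K=36\cdot72$.

*Part (b).* Suppose that $h\ge1/(6\sqrt d)$. By (8) and the estimate just proved,
$$\Theta\le1,\qquad\mathbb E_0\Theta\ge\tfrac12(1+36K)^{-d/2}.$$
Under $\mathbb P_0$, any $b\le d-1$ coordinates of $\lambda$ have joint density at most $d^b$. They are therefore all below $\eta/d$ with probability at most $\eta^b$. Taking $b=\lceil\gamma d\rceil$ and a union bound, the probability in part (b) is at most
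$$2(1+36K)^{d/2}\,2^d\,\eta^{\gamma d}.$$
This is at most $e^{-d}$ when $\eta$ is small enough. ∎

## Appendix B: Proof of Lemma 5

Each degree is $\mathrm{Bin}(N-1,p)$. The degree bound thus fails with probability at most $Ne^{-ck}$, which is below $e^{-\sqrt d}$ when $c_0$ is small. For the norm bound, set
$$q:=\sqrt d+\log N,\qquad g(x,y):=\mathbf 1\{|\langle x,y\rangle|>t\}-p.$$
Let $\mathcal K$ be the integral operator with kernel $g$ on $L^2$ of the uniform measure.

*The operator $\mathcal K$.* This operator annihilates constants and odd functions. By the Funk–Hecke formula [8], its eigenvalue on spherical harmonics of degree $l\ge2$ is $\mathbb E[\mathbf 1\{|s|>t\}P_l(s)]$. Here $s$ is a coordinate of a uniform point on $S^{d-1}$, and $P_l$ is the Gegenbauer polynomial with $P_l(1)=1$.

Laplace's representation [8] states that $P_l(s)=\mathbb E_\xi(s+\mathrm i\sqrt{1-s^2}\,\xi)^l$, where $\xi$ is a coordinate of a uniform point on $S^{d-2}$. It gives $|P_l(s)|\le s^2+1/(d-1)$ for $l\ge2$. By Lemma 8(a),
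$$\mathbb E\big[s^2\,\big|\,|s|>t\big]\le\frac2d\Big(1+\log\frac2p\Big).$$
Since $p\ge1/N$, we conclude that $\|\mathcal K\|\le Cpq/d$.

*Decoupling.* Let $I$ be a uniformly random subset of $\{1,\dots,N\}$. Let $Z_I$ be the matrix that agrees with $Z$ on $I\times I^c$ and is zero elsewhere. Since $Z$ has zero diagonal, $Z=4\,\mathbb E_IZ_I$. It therefore suffices to bound $Z_I$ for a fixed $I$.

Given $(x_j)_{j\in I^c}$, the rows $v_i=(g(x_i,x_j))_{j\in I^c}$, for $i\in I$, are i.i.d. Their second moment matrix $\Xi$ is the Gram matrix of the functions $g_j:=g(\cdot,x_j)$, so that $\|\Xi\|=\|\sum_jg_j\otimes g_j\|$. These functions are independent, with $\|g_j\|^2\le p$ and $\mathbb E\,g_j\otimes g_j=\mathcal K^2$. Lemma 9 gives
$$\big\|\,\|\Xi\|\,\big\|_{L^q}\le C\big(Np^2q^2/d^2+qp\big).$$

We also have $\|v_i\|^2\le\deg_G(i)+k$. Binomial moment bounds and $N^{1/q}\le e$ give
$$\big\|\max_i\|v_i\|^2\big\|_{L^q}\le C(k+q).$$
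Apply Lemma 9 conditionally to the rows, and then take the $L^q$-norm over $(x_j)_{j\in I^c}$. Since $k,q\le d$, this yields
$$\big\|\,\|Z_I\|^2\big\|_{L^q}\le C\big(k^2q^2/d^2+qk+q^2\big)\le Cqd.$$
Consequently, $\big\|\,\|Z\|\,\big\|_{L^{2q}}\le C\sqrt{qd}$. For large $d$ we have $q\le2c_0d$, so this bound is at most $k/(10e)$ when $c_0$ is small. Markov's inequality gives $\mathbb P[\|Z\|>0.1k]\le e^{-2q}\le e^{-\sqrt d}$. ∎

## Appendix C: Some large deviation bounds

**Lemma 8.** *For $d\ge25$, the following hold.*

*(a) For all $s\ge0$, we have $1-\sqrt d\,s\le\mu(s)\le2e^{-ds^2/2}$.*

*(b) For $0\le s\le1/2$, we have $-(\log\mu)'(s)\le e^4(ds+\sqrt d)$.*

*Proof.* The density $f=-\mu'$ is proportional to $(1-s^2)^{(d-3)/2}$. It is decreasing, and $f(0)\le\sqrt d$, which gives the lower bound in (a). The upper bound is the standard estimate for spherical caps [14].

For (b), put $b=1/(ds+\sqrt d)\le1/5$. On $[0,0.7]$ we have $-(\log f)'(\sigma)\le2d\sigma$. Hence
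$$\mu(s)\ge bf(s+b)\ge bf(s)\,e^{-2d(s+b)b}\ge e^{-4}\,bf(s).\qquad∎$$

The last lemma is a moment form of Rudelson's inequality [11].

**Lemma 9.** *Let $v_1,\dots,v_{N'}$, with $N'\le N$, be independent bounded random vectors in a Hilbert space. For $q\ge\max\{2,\log N\}$,*
$$\Big\|\,\big\|\textstyle\sum_iv_i\otimes v_i\big\|\,\Big\|_{L^q}\le2\,\big\|\textstyle\sum_i\mathbb E\,v_i\otimes v_i\big\|+Cq\,\big\|\max_i\|v_i\|^2\big\|_{L^q}.$$

*Proof.* Denote the left side by $U$, and the two norms on the right by $U_0$ and $U_1$. Given the $v_i$, their span has dimension at most $N$. For independent random signs $\epsilon_i$, the non-commutative Khintchine inequality on this span gives
$$\Big(\mathbb E_\epsilon\big\|\textstyle\sum_i\epsilon_i\,v_i\otimes v_i\big\|^q\Big)^{1/q}\le C\sqrt q\,\max_i\|v_i\|\;\big\|\textstyle\sum_iv_i\otimes v_i\big\|^{1/2}.$$
Symmetrization and the Cauchy–Schwarz inequality then yield $U\le U_0+C\sqrt{qU_1U}$, which implies the claim. ∎

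## References

[1] P. Balister, B. Bollobás, A. Sarkar and M. Walters. Connectivity of random $k$-nearest-neighbour graphs. *Adv. Appl. Probab.*, 37, 2005.

[2] R. Burton and M. Keane. Density and uniqueness in percolation. *Comm. Math. Phys.*, 121, 1989.

[3] M. Campi and S. Garatti. The exact feasibility of randomized solutions of uncertain convex programs. *SIAM J. Optim.*, 19, 2008.

[4] E. Elhamifar and R. Vidal. Sparse subspace clustering: Algorithm, theory, and applications. *IEEE Trans. Pattern Anal. Mach. Intell.*, 35, 2013. Conference version in *CVPR*, 2009.

[5] R. Heckel and H. Bölcskei. Robust subspace clustering via thresholding. *IEEE Trans. Inform. Theory*, 61, 2015.

[6] S. Liu, S. Mohanty, T. Schramm and E. Yang. Local and global expansion in random geometric graphs. In *STOC*, 2023.

[7] R. E. Miles. Isotropic random simplices. *Adv. Appl. Probab.*, 3, 1971.

[8] C. Müller. *Spherical Harmonics*. Springer, 1966.

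[9] B. Nasihatkon and R. Hartley. Graph connectivity in sparse subspace clustering. In *CVPR*, 2011.

[10] S. Negahban and M. J. Wainwright. Simultaneous support recovery in high dimensions: Benefits and perils of block $\ell_1/\ell_\infty$-regularization. arXiv:0905.0642, 2009.

[11] M. Rudelson. Random vectors in the isotropic position. *J. Funct. Anal.*, 164, 1999.

[12] M. Soltanolkotabi and E. J. Candès. A geometric analysis of subspace clustering with outliers. *Ann. Statist.*, 40, 2012.

[13] M. Soltanolkotabi, E. Elhamifar and E. J. Candès. Robust subspace clustering. *Ann. Statist.*, 42, 2014.

[14] K. Ball. An elementary introduction to modern convex geometry. In *Flavors of Geometry*, Cambridge University Press, 1997.

[15] M. J. Wainwright. Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). *IEEE Trans. Inform. Theory*, 55, 2009.

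[16] Y. Wang, Y.-X. Wang and A. Singh. Graph connectivity in noisy sparse subspace clustering. In *AISTATS*, 2016.

[17] Y.-X. Wang and H. Xu. Noisy sparse subspace clustering. *J. Mach. Learn. Res.*, 17, 2016.

[18] Y.-X. Wang, H. Xu and C. Leng. Provable subspace clustering: When LRR meets SSC. In *NIPS*, 2013.

[19] C. You, C.-G. Li, D. Robinson and R. Vidal. Oracle based active set algorithm for scalable elastic net subspace clustering. In *CVPR*, 2016.
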